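\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{2-Walks with Few Repeated Vertices\\ in Triconnected Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and Richter~\cite{GR94} proved in 1994 that every triconnected planar graph has a 2-walk, that is, a closed walk that visits each vertex once or twice. Nakamoto, Oda and Ota~\cite{NOO09} asked whether the number of vertices visited twice can be limited to $n/3$, up to an additive constant, where $n$ is the number of vertices. We show that it can, and give two bounds. The first is $(n-4)/3$. It holds for circuit graphs and for triconnected projective-planar graphs, and it is tight for both classes. The second is $\lfloor (n-6)/3\rfloor$. It holds for triconnected planar graphs with $n\geq 6$, and it is tight whenever $n\equiv 2 \pmod 3$.
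\end{abstract}

\section{Introduction}
\label{sec:intro}
A planar graph may fail to be hamiltonian even if it is triconnected, and much work has gone into measuring how badly it can fail. One way to do so is to look at closed walks through all vertices. Such a walk resembles a hamiltonian cycle locally if no vertex is visited often, and globally if its \emph{length}, the number of its steps, is small. A \emph{2-walk} is a closed walk that visits every vertex at least once and at most twice. We call a vertex \emph{repeated} if it is visited twice. A 2-walk of an $n$-vertex graph with $r$ repeated vertices has length $n+r$, so a 2-walk with few repeated vertices is good in both senses. A related notion is that of a \emph{3-tree}, which here means a spanning tree of maximum degree at most three. Results on these structures are usually proved for \emph{circuit graphs}, the plane graphs formed by a cycle of a triconnected plane graph and everything inside it.

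Tutte~\cite{Tut56} shows that 4-connected planar graphs are hamiltonian, and Barnette~\cite{Bar66} that triconnected planar graphs have 3-trees. Gao and Richter~\cite{GR94} prove that every circuit graph has a 2-walk, as conjectured for triconnected planar graphs by Jackson and Wormald~\cite{JW90}. Cui~\cite{Cui10} gives a shorter proof, and Gao et al.~\cite{GRY95} show that in a triconnected planar graph the repeated vertices can be confined to 3-cuts. Schmid and Schmidt~\cite{SS15} compute such a walk in polynomial time, and Biedl and Kindermann~\cite{BK19} in linear time. On the quantitative side, Asano et al.~\cite{ANW80} show that a maximal planar graph is hamiltonian or has a spanning closed walk of length at most $3(n-3)/2$. Nakamoto et al.~\cite{NOO09} prove that a circuit graph with $n\geq7$ has a 3-tree with at most $(n-7)/3$ vertices of degree three. They ask for the corresponding strengthening of the theorem of Gao and Richter: does every triconnected planar graph have a 2-walk with at most $n/3+O(1)$ repeated vertices? The closest result that we know of is due to Kawarabayashi and Ozeki~\cite{KO14}, who find in circuit graphs a spanning closed walk of length at most $4(n-1)/3$. This is the right length, but their theorem does not limit the number of visits to a vertex. For a survey of the area see~\cite{OVZ18}.

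We answer the question by an approach loosely related to an idea that Bekos, Gronemann and Raftopoulou~\cite{BGR14} use for two-page book embeddings. They cut a graph at a separating triangle and show that one side can be routed through the triangle in each of three ways, so that it fits whichever way the other side takes. We too keep three routes through every piece. Since we must also count, we bound the \emph{sum} of their lengths (Section~\ref{sec:three}). As in their second algorithm, the pieces come from peeling the outer boundary and recursing on the blocks that remain. Our decomposition into chains of blocks is of the kind used by Thomassen~\cite{Tho83} and by Gao and Richter~\cite{GR94}, and averaging over several tours is familiar from the travelling salesman problem in cubic graphs~\cite{BSSS14,MS16}. In Section~\ref{sec:circuit} we obtain 2-walks of circuit graphs with at most $(n-4)/3$ repeated vertices. This contains the existence of 2-walks~\cite{GR94} and the two bounds quoted from~\cite{NOO09,KO14}. In Section~\ref{sec:tri} we lower the bound to $(n-6)/3$ for triconnected planar graphs, which for these graphs improves on~\cite{KO14} even if only the length is considered.

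\section{Three Walks through a Circuit Graph}
\label{sec:three}
In this section we show that three outer vertices of a circuit graph are joined in pairs by three spanning walks of total length at most $4(n-1)$. We first split a circuit graph into two chains of smaller ones. Then we combine walks along a chain, and finally across the two chains.

All graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A \emph{3-fan} from a vertex $u$ to a vertex set or subgraph $X$ not containing $u$ consists of three paths from $u$ to $X$ that share only $u$ and meet $X$ only in their last vertices. By Menger's theorem, it exists unless some set of at most two vertices other than $u$ meets all paths from $u$ to $X$. A vertex of a biconnected plane graph is \emph{outer} if it is on the outer cycle, and \emph{interior} otherwise. The vertices of a path other than its ends are called \emph{internal}.

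We use the following standard form of the definition. A \emph{circuit graph} is a biconnected plane graph in which every interior vertex has a 3-fan to the outer cycle. Every triconnected plane graph is a circuit graph. For a cycle $Z$ of a circuit graph $G$, let $G_{in}(Z)$ consist of $Z$ and everything inside it. Cutting the 3-fans where they first meet $Z$ shows that $G_{in}(Z)$ is again a circuit graph.

A \emph{chain from $b_0$ to $b_k$} is either a single vertex (if $k=0$) or a plane graph $B_1\cup\dots\cup B_k$ with distinct vertices $b_0,\dots,b_k$ such that:
\begin{enumerate}[(i)]
\item each $B_i$ is the edge $b_{i-1}b_i$, or a circuit graph in which $b_{i-1}$ and $b_i$ are outer vertices;
\item $B_i$ and $B_{i+1}$ share only $b_i$, and $B_i$ and $B_j$ are disjoint if $|i-j|\geq2$.
\end{enumerate}
The $B_i$ are the blocks of the chain, and $b_{i-1},b_i$ are the \emph{ends} of $B_i$. In a graph that is a single vertex or a single edge, all vertices count as outer. A vertex of a chain is \emph{outer} if it is outer in some block. This includes every vertex on the outer face of the chain.

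For a path $R$ in a graph $H$, let $H\langle R\rangle$ be the union of $R$ and all blocks of $H$ that contain an edge of $R$. Each of these blocks meets $R$ in a subpath, and in their order along $R$ they intersect as in (ii). No path of $H$ joins two distinct vertices of $H\langle R\rangle$ while having no edge and no internal vertex in $H\langle R\rangle$. Indeed, such a path would lie on a cycle with an edge of $H\langle R\rangle$, and hence in one of its blocks. Thus $H\langle R\rangle$ is an induced subgraph, and each component of $H-V(H\langle R\rangle)$ has at most one neighbor in it.

Now let $G$ be a circuit graph with outer cycle $C$, and let $P$ be a subpath of $C$ from $x$ to $y$ that misses some vertex of $C$. We allow $P$ to be a single vertex $x=y$. Let $Q=C-V(P)$, and name its ends $x'$ and $y'$ so that $xx'$ and $yy'$ are the two edges of $C$ between $P$ and $Q$. By \emph{peeling} $P$ we mean splitting $G$ into the two induced subgraphs
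\[
K=(G-V(P))\langle Q\rangle \qquad\text{and}\qquad L=G-V(K).
\]
We use the names $Q,x',y',K,L$ whenever a path is peeled.

\begin{lemma}\label{lem:peel}
$L$ is a chain from $x$ to $y$, and $K$ is a chain from $x'$ to $y'$. If $x=y$, then $K=G-x$. Moreover, every biconnected block $B$ of $L$ (of $K$, resp.) has the following properties.
\begin{enumerate}[(a)]
\item The vertices of $B$ on $C$ are those of the subpath of $P$ (of $Q$, resp.) between the ends of $B$. This subpath is part of the outer cycle of $B$.
\item Every edge of $G$ incident to an interior vertex of $B$, or to an internal vertex of this subpath, belongs to $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ be a vertex of $L$ that is not on $P$, and let $D$ be the component of $G-V(P)-V(K)$ that contains it. As $D$ is disjoint from $C$, there is a 3-fan from $u$ to $C$. Cut each of its paths at the first vertex outside $D$. The three new ends are distinct and lie in $P$ or $K$. Since $D$ has at most one neighbor in $K$, two of them lie on $P$. The two corresponding paths and a subpath of $P$ form a cycle of $L$ through $u$ and an edge of $P$. Hence $L=L\langle P\rangle$. If $x=y$, no such $u$ can exist, so $K=G-x$.

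Let $B$ be a biconnected block of $L$ with outer cycle $Z$. The graph $K$ is connected, is disjoint from $Z$ and contains a vertex of $C$, so it lies outside $Z$. Therefore $G_{in}(Z)$ is a biconnected subgraph of $L$ containing $B$. It follows that $B=G_{in}(Z)$, which is a circuit graph. The block $B$ avoids $Q$ and meets $P$ in a subpath. This subpath is on the outer face of $G$, and hence on $Z$. So (a) holds and $L$ is a chain. At an internal vertex of the subpath, the angle outside $Z$ belongs to the outer face of $G$. Together with $B=G_{in}(Z)$, this gives (b). The same argument applies with $K$ and $L$ exchanged.
\end{proof}

We call the subpath in (a) the \emph{outer side} of $B$. The other path between the ends of $B$ on its outer cycle is its \emph{inner side}.

Next we specify the walks. Here a walk is a sequence $v_0,\dots,v_\ell$ in which consecutive vertices are adjacent, and each of the $\ell+1$ positions counts as an \emph{occurrence}, even if $v_0=v_\ell$. Let $x,y,z$ be vertices of a graph $H$, not necessarily distinct. An \emph{$(x,y\,|\,z)$-walk} of $H$ is a walk with the following properties:
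\begin{enumerate}[{W}-1:]
\item It starts at $x$ and ends at $y$.
\item Every vertex of $H$ occurs once or twice.
\item Vertex $z$ occurs exactly once.
\end{enumerate}
Let $w_H(x,y\,|\,z)$ be the minimum length of such a walk, or $\infty$ if there is none, and put
\[
S_H(x,y,z)=w_H(x,y\,|\,z)+w_H(x,z\,|\,y)+w_H(y,z\,|\,x).
\]
Walks can be reversed, so $S_H$ is symmetric in its three arguments. If $H$ is a single vertex, then $S_H=0$. Note also that $w_H(x,x\,|\,y)=w_H(y,y\,|\,x)$, because a closed walk can be started at any of its vertices.

One might hope to bound each of the three lengths by about $4|H|/3$, but this is impossible. If $H$ is a path from $x$ to $y$, then $w_H(x,x\,|\,y)=2(|H|-1)$. If $H$ is an even cycle with opposite vertices $x$ and $y$, then $w_H(x,y\,|\,y)=3|H|/2-2$. In both examples, however, the remaining lengths compensate exactly, and $S_H(x,y,y)=4(|H|-1)$. The next two lemmas show that this bound survives our decomposition.

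\begin{lemma}\label{lem:chain}
Let $H=B_1\cup\dots\cup B_k$ be a chain from $b_0$ to $b_k$, and let $z$ be a vertex of $B_j$. Then
\[
S_H(b_0,b_k,z)\leq \sum_{i<j}S_{B_i}(b_{i-1},b_i,b_i)+S_{B_j}(b_{j-1},b_j,z)+\sum_{i>j}S_{B_i}(b_{i-1},b_{i-1},b_i).
\]
\end{lemma}
\begin{proof}
Suppose that two graphs $H_1$ and $H_2$ share exactly one vertex $c$, that $x\neq c$ is in $H_1$, and that $y,z$ are in $H_2$. We claim that
\[
S_{H_1\cup H_2}(x,y,z)\leq S_{H_1}(x,c,c)+S_{H_2}(c,y,z).
\]
Take an $(x,c\,|\,c)$-walk of $H_1$ and identify its last position with the first position of a $(c,y\,|\,z)$-walk of $H_2$. Then $c$ occurs as often as in the second walk, so the result is an $(x,y\,|\,z)$-walk. An $(x,z\,|\,y)$-walk is obtained in the same way. Finally, take a $(y,z\,|\,c)$-walk of $H_2$ and replace its only occurrence of $c$ by a $(c,c\,|\,x)$-walk of $H_1$. This gives a $(y,z\,|\,x)$-walk. Adding the three lengths proves the claim. The lemma follows by using the claim to split off $B_1,\dots,B_{j-1}$, and then $B_k,\dots,B_{j+1}$.
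\end{proof}

\begin{lemma}\label{lem:merge}
Peel a path $P$ from $x$ to $y$ in a circuit graph $G$, and let $z$ be a vertex of $Q$. Then
\[
S_G(x,y,z)\leq \tfrac12\bigl(S_L(x,x,y)+S_L(x,y,y)\bigr)+S_K(x',y',z)+4 .
\]
\end{lemma}
\begin{proof}
We join walks of the disjoint graphs $L$ and $K$ by the edges $xx'$ and $yy'$.
\begin{itemize}
\item[$-$] An $(x,x\,|\,y)$-walk of $L$, followed by an $(x',y'\,|\,z)$-walk of $K$ and then by the vertex $y$, is an $(x,y\,|\,z)$-walk of $G$.
\item[$-$] An $(x,y\,|\,y)$-walk of $L$, followed by a $(y',z\,|\,x')$-walk of $K$, is an $(x,z\,|\,y)$-walk of $G$.
\item[$-$] A $(y,x\,|\,x)$-walk of $L$, followed by an $(x',z\,|\,y')$-walk of $K$, is a $(y,z\,|\,x)$-walk of $G$.
\end{itemize}
This remains valid if $L$ or $K$ is a single vertex. There are $2+1+1$ joining steps, and shortest walks of $K$ contribute $S_K(x',y',z)$. Those of $L$ contribute
$w_L(x,x\,|\,y)+w_L(x,y\,|\,y)+w_L(x,y\,|\,x)$.
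Since $w_L(x,x\,|\,y)=w_L(y,y\,|\,x)$, this is the mean of $S_L(x,x,y)$ and $S_L(x,y,y)$.
\end{proof}

\begin{theorem}\label{thm:three}
The inequality $S_H(x,y,z)\leq4(|H|-1)$ holds in each of the following cases:
\begin{enumerate}[(i)]
\item $H$ is an edge or a circuit graph, and $x,y,z$ are outer vertices that are not all equal;
\item $H$ is a chain from $x$ to $y$, and $z$ is an outer vertex.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (ii) is trivial for a single vertex. For any other chain it follows from Lemma~\ref{lem:chain} and statement (i) for its blocks, because $\sum_i(|B_i|-1)=|H|-1$. We prove (i) by induction on $|H|$.

\emph{Base case:} If $H$ is an edge, the three walks have lengths $1$, $1$ and $2$.

\emph{Inductive case:} Let $H$ be a circuit graph. By symmetry we may assume $z\notin\{x,y\}$. Peel the path of the outer cycle from $x$ to $y$ that avoids $z$; it is a single vertex if $x=y$. By Lemma~\ref{lem:peel}, $L$ and $K$ are chains. Their blocks are smaller than $H$, so (ii) holds for both. Lemma~\ref{lem:merge} now gives
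\[
S_H(x,y,z)\leq4(|L|-1)+4(|K|-1)+4=4(|H|-1).\qedhere
\]
\end{proof}

Theorem~\ref{thm:three} already answers the question of Nakamoto et al. Let $xy$ be an edge of the outer cycle of a circuit graph on $n$ vertices. One of the three walks for $x,y,y$ is closed, and the other two can be closed by this edge. We get three 2-walks of total length at most $4n-2$, so one of them has at most $(n-2)/3$ repeated vertices. The rest of the paper deals with the additive constant.

\section{Short 2-Walks of Circuit Graphs}
\label{sec:circuit}
In this section we determine the exact bound for circuit graphs. The plan is to find a block in which Theorem~\ref{thm:three} can be improved by two. We call a triple $(x,y,z)$ \emph{cheap} in $H$ if
\[
S_H(x,y,z)\leq4(|H|-1)-2.
\]
A saving in one block carries over to the whole chain. More precisely, suppose that in Lemma~\ref{lem:chain} the vertex $z$ is outer in $B_j$ and one of the triples on the right-hand side is cheap in its block. Then Theorem~\ref{thm:three}, applied to the other blocks, shows that $(b_0,b_k,z)$ is cheap in $H$.

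Let $R$ be a path with distinct ends on the outer cycle of a circuit graph $B$. We denote by $\overline R$ the other path of the outer cycle with the same ends, and put $U(R)=V(B)\setminus V(\overline R)$. So $U(R)$ consists of the interior vertices of $B$ and the internal vertices of $R$. We say that $R$ is \emph{coverable} in $B$ if each of its internal vertices has a 3-fan to $\overline R$ in $B$. In particular, a single edge is coverable. We will recognize coverable paths by the following criterion.

\begin{lemma}\label{lem:criterion}
Let $B$ and $R$ be as above, and let $B$ be a subgraph of a graph $G$. Suppose that all edges of $G$ incident to $U(R)$ belong to $B$, and that every internal vertex of $R$ has a 3-fan in $G$ to a set disjoint from $U(R)$. Then $R$ is coverable in $B$.
\end{lemma}
\begin{proof}
Cut each path of such a fan at its first vertex outside $U(R)$. What remains lies in $B$ and ends on $\overline R$.
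\end{proof}

If $R$ is coverable and has ends $x$ and $y$, we define a graph $B^+$ as follows. If $R$ is an edge, then $B^+=B$. Otherwise we add the edge $xy$ in the outer face of $B$, so that it forms the new outer cycle together with $\overline R$.

\begin{lemma}\label{lem:cover}
$B^+$ is a circuit graph, and $B-x$ is a chain from the neighbor of $x$ on $\overline R$ to $y$.
\end{lemma}
\begin{proof}
For the first claim we may assume that $R$ has an internal vertex. Then $xy$ is not an edge of $B$, since otherwise $\{x,y\}$ would meet all paths from that vertex to $\overline R$. So $B^+$ is simple, and it is clearly biconnected. Let $u\in U(R)$, and let $X$ be a set of at most two other vertices. In $B-X$ there is a path, possibly trivial, from $u$ to the outer cycle of $B$. If it ends at an internal vertex of $R$, then that vertex is in turn joined to $\overline R$ in $B-X$, as $R$ is coverable. Hence $u$ has a 3-fan to $\overline R$. The second claim follows by peeling the single vertex $x$ in $B^+$, because $B^+-x=B-x$.
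\end{proof}

When a coverable path is peeled, the vertex $x$ can be taken out of $L$ and used to link the two chains. This is the source of all our savings.

\begin{lemma}\label{lem:saving}
Peel a coverable path $P$ from $x$ to $y$ in a circuit graph $G$, and let $z$ be a vertex of $Q$. Then
\[
S_G(x,y,z)\leq S_K(x',y',z)+4|L|-2.
\]
In particular, $(x,y,z)$ is cheap in $G$.
\end{lemma}
\begin{proof}
Let $B$ be the first block of $L$, with ends $x$ and $b$. We claim that $B-x$ is a chain from a neighbor $x''$ of $x$ to $b$. If $B$ is an edge, this holds with $x''=b$. Otherwise let $R$ be the outer side of $B$. By Lemma~\ref{lem:peel}, all edges incident to $U(R)$ belong to $B$, and $U(R)$ is disjoint from $\overline P$. The internal vertices of $R$ are internal vertices of $P$, so they have 3-fans to $\overline P$. By Lemma~\ref{lem:criterion}, $R$ is coverable in $B$, and Lemma~\ref{lem:cover} yields the claim.

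It follows that $M=L-x$ is a chain from $x''$ to $y$. We form three walks of $G$.
\begin{itemize}
\item[$-$] The vertex $x$, an $(x',y'\,|\,z)$-walk of $K$ and a $(y,y\,|\,x'')$-walk of $M$ give an $(x,y\,|\,z)$-walk.
\item[$-$] The vertex $x$, an $(x'',y\,|\,y)$-walk of $M$ and a $(y',z\,|\,x')$-walk of $K$ give an $(x,z\,|\,y)$-walk.
\item[$-$] A $(y,x''\,|\,y)$-walk of $M$, the vertex $x$ and an $(x',z\,|\,y')$-walk of $K$ give a $(y,z\,|\,x)$-walk.
\end{itemize}
Each has two joining steps. By Theorem~\ref{thm:three}, $S_M(x'',y,y)\leq4(|L|-2)$, so
\[
S_G(x,y,z)\leq S_K(x',y',z)+4(|L|-2)+6.
\]
The last statement follows from $S_K(x',y',z)\leq4(|K|-1)$.
\end{proof}

\begin{lemma}\label{lem:apex}
Let $G$ be a circuit graph with outer cycle $C$, and let $v$ be a vertex of $C$ with neighbors $v'$ and $v''$ on $C$.
\begin{enumerate}[(a)]
\item Let $B$ be a biconnected block of $G-v$, and let $R$ be a subpath of its inner side with distinct ends. If no internal vertex of $R$ is adjacent to $v$, then $R$ is coverable in $B$.
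\item If $v$ is adjacent to an interior vertex of $G$, then it is adjacent to an interior vertex $u$ of $G$ such that $(v',v'',u)$ is cheap in $G-v$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:peel}, $G-v$ is a chain from $v'$ to $v''$ whose cutvertices are on $C$. All neighbors of $v$ are on the outer face of this chain.

(a) The set $U(R)$ contains no vertex of $C$, and hence no cutvertex of $G-v$. It contains no neighbor of $v$ either. So all edges incident to $U(R)$ belong to $B$. The internal vertices of $R$ have 3-fans to $C$, and Lemma~\ref{lem:criterion} applies.

(b) A neighbor of $v$ that is not on $C$ is an internal vertex of the inner side of some biconnected block $B$. Let $b,b'$ be the ends of $B$. Follow the inner side from $b$, and let $u$ be its first internal vertex that is adjacent to $v$. By (a), the subpath from $b$ to $u$ is coverable in $B$. It avoids $b'$, so $(b,u,b')$ is cheap in $B$ by Lemma~\ref{lem:saving}. By Lemma~\ref{lem:chain}, $(v',v'',u)$ is cheap in $G-v$.
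\end{proof}

\begin{theorem}\label{thm:circuit}
Every circuit graph on $n\geq4$ vertices has a 2-walk with at most $\lfloor(n-4)/3\rfloor$ repeated vertices. This bound is tight for every $n\geq4$.
\end{theorem}
\begin{proof}
If the graph $G$ has no interior vertex, its outer cycle is hamiltonian. Otherwise some outer vertex $v$ is adjacent to an interior vertex. By Lemma~\ref{lem:apex}(b), three neighbors of $v$ form a cheap triple in $G-v$. The shortest of the three corresponding walks has length at most $(4(n-2)-2)/3$. Joining both of its ends to $v$ yields a 2-walk of length at most $(4n-4)/3$, which has at most $(n-4)/3$ repeated vertices.

For tightness we may assume $n\geq7$. We use the following count. If the removal of $s$ vertices leaves $c\geq2$ components, then a spanning closed walk makes at least $c$ visits to these vertices. Hence a 2-walk repeats at least $c-s$ of them.

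Take a plane triangulation on $s\geq3$ vertices. \emph{Stellate} each of its $2s-5$ inner faces, that is, insert a new vertex adjacent to the three vertices of the face. For each outer edge, add a path of length two between its ends in the outer face. The result is a circuit graph on $3s-2$ vertices, and removing the original vertices leaves $2s-2$ components. So at least $s-2$ vertices are repeated. Subdividing an edge of the outer cycle once or twice gives the same conclusion for $n=3s-1$ and $n=3s$. In all three cases $s-2=\lfloor(n-4)/3\rfloor$.
\end{proof}

The bound of Nakamoto et al.~\cite{NOO09} on 3-trees is a direct consequence. Traverse the 2-walk, starting at a repeated vertex if there is one, and keep the edge by which each other vertex is first reached. Each visit to a vertex gives it at most one child. So we obtain a 3-tree in which only repeated vertices other than the root can have degree three. For $n\geq7$ there are at most $(n-7)/3$ of these.

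The theorem also extends beyond the plane. We use the known fact that every triconnected graph embeddable in the projective plane has a spanning subgraph that can be drawn as a circuit graph; see Fiedler et al.~\cite{FHRR95} and Gao and Richter~\cite{GR94}.

\begin{corollary}\label{cor:projective}
Every triconnected projective-planar graph on $n$ vertices has a 2-walk with at most $(n-4)/3$ repeated vertices. This bound is attained for infinitely many $n$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:circuit} to a spanning circuit graph. For tightness, stellate all $2s-2$ faces of a triangulation of the projective plane on $s\geq6$ vertices. The resulting triangulation is triconnected and has $n=3s-2$ vertices. By the count above, every 2-walk repeats at least $s-2=(n-4)/3$ of them.
\end{proof}

\section{Short 2-Walks of Triconnected Planar Graphs}
\label{sec:tri}
The plane graphs that attain the bound of Theorem~\ref{thm:circuit} in the above construction have vertices of degree two. In this section we show that triconnectivity allows us to save twice: once by peeling a coverable path, and once more inside the remaining chain $K$. For the second saving we need cheap triples in which two vertices coincide.

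\begin{lemma}\label{lem:two}
Let $B$ be a circuit graph with at least four vertices, and let $R$ be a coverable path from $x$ to $y$ in $B$. Then $(x,x,y)$ and $(x,y,y)$ are cheap in $B$.
\end{lemma}
\begin{proof}
We use induction on $|B|$. By symmetry it suffices to treat $(x,x,y)$. By Lemma~\ref{lem:cover}, $B-x$ is a chain from a neighbor $x''$ of $x$ to $y$. Let $u$ be any neighbor of $x$ in $B$. Adding $x$ at both ends of an $(x'',u\,|\,y)$-walk of $B-x$ gives an $(x,x\,|\,y)$-walk of $B$. Adding $x$ at the start of an $(x'',y\,|\,u)$-walk, or of a $(u,y\,|\,x'')$-walk, gives an $(x,y\,|\,x)$-walk. Hence
\[
S_B(x,x,y)\leq S_{B-x}(x'',y,u)+4,
\]
and we are done if $(x'',y,u)$ is cheap in $B-x$. There are three cases.

\begin{description}
\item[Case 1] \emph{$x$ is adjacent to an interior vertex of $B^+$.} Lemma~\ref{lem:apex}(b), applied to $B^+$ and $x$, gives an interior vertex $u$ of $B^+$ adjacent to $x$ such that $(x'',y,u)$ is cheap in $B-x$. As $u\neq y$, the edge $xu$ belongs to $B$.
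\end{description}
If $R$ has an internal vertex, then Case~1 applies. So in the remaining cases $R$ is the edge $xy$ and $B^+=B$.
\begin{description}
\item[Case 2] \emph{$B$ has no interior vertex.} The outer cycle is hamiltonian and $\overline R$ is a hamiltonian path. Therefore $S_B(x,x,y)\leq |B|+2(|B|-1)$, which is at most $4|B|-6$ since $|B|\geq4$.

\item[Case 3] \emph{$B$ has an interior vertex, but $x$ is adjacent to none.} An interior vertex of $B$ has at least three neighbors and is not a cutvertex of $B-x$. It therefore lies in a block $B'$ of $B-x$ with at least four vertices. By Lemma~\ref{lem:apex}(a), the whole inner side of $B'$ is coverable, so the induction hypothesis applies to $B'$ and its ends. By Lemma~\ref{lem:chain}, $(x'',y,y)$ is cheap in $B-x$, and we take $u=y$.\qedhere
\end{description}
\end{proof}

It remains to arrange that $K$ has a block with at least four vertices. We use the planar case of a theorem of Dirac~\cite{Dir63}: a triconnected planar graph with at least six vertices either is a wheel or has two vertex-disjoint cycles.

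\begin{lemma}\label{lem:cycles}
Let $G$ be a triconnected plane graph with at least seven vertices that is not a wheel. Then $G$ has a facial cycle $F$ such that $G-V(F)$ has a block with at least four vertices.
\end{lemma}
\begin{proof}
Take two disjoint cycles. If both are triangles, choose a vertex on neither and a 3-fan from it to their union. Two paths of the fan end on the same triangle. With two edges of that triangle they form a cycle of length at least four that avoids the other triangle. So in any case there are disjoint cycles $Z$ and $Z'$ with $|Z|\geq4$. Let $F$ bound a face on the side of $Z'$ that does not contain $Z$. Then $Z$ lies in a block of $G-V(F)$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thm:main}
Every triconnected planar graph on $n\geq6$ vertices has a 2-walk with at most $\lfloor(n-6)/3\rfloor$ repeated vertices, that is, of length at most $(4n-6)/3$. For every $n\geq8$ there is a maximal planar graph on $n$ vertices in which every 2-walk has at least $\lfloor(n-8)/3\rfloor$ repeated vertices. The two bounds coincide if $n\equiv2\pmod3$.
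\end{theorem}
\begin{proof}
For $n=6$ the upper bound follows from Theorem~\ref{thm:circuit}, and wheels are hamiltonian. For any other graph $G$, Lemma~\ref{lem:cycles} gives a facial cycle $F$ and a block $B$ of $G-V(F)$ with $|B|\geq4$. Draw $G$ with $F$ as its outer cycle.

We first choose a vertex to remove. Let $e$ be an edge of the outer cycle of $B$, and let $g$ be the face of $G$ incident to $e$ outside that cycle. Suppose that the cycle bounding $g$ avoids $F$. As it contains $e$, it then lies in $B$, so $g$ is the outer face of $B$. This is impossible, since the outer face of $B$ contains $F$. Hence $g$ is incident to a vertex $v$ of $F$.

Let $H=G-v$. This graph is biconnected. Its outer cycle $C$ contains all neighbors of $v$, the path $P=F-v$ and the edge $e$. Let $x$ and $y$ be the ends of $P$. Facial cycles of a triconnected plane graph have no chords, so all neighbors of $v$, of which there are at least three, lie on $\overline P$. Every vertex of $H$ outside $\overline P$ has a 3-fan to $\overline P$ in $G$. Such a fan avoids $v$, because a path meets $\overline P$ before it can reach $v$. It follows that $H$ is a circuit graph and that $P$ is coverable in $H$.

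Peel $P$ in $H$. Since $H-V(P)=G-V(F)$ and $e$ is an edge of $Q$, the graph $B$ is a block of $K$. Let $b,b'$ be its ends. Consider a subpath $R$ of its outer side that has distinct ends and no internal vertex adjacent to $v$. No vertex of $U(R)$ is adjacent to $v$, so by Lemma~\ref{lem:peel}(b) all edges of $G$ incident to $U(R)$ belong to $B$. Every vertex of $B$ has a 3-fan to $F$ in $G$. By Lemma~\ref{lem:criterion}, any such $R$ is coverable in $B$. We now choose a neighbor $z$ of $v$ on $Q$.

\begin{description}
\item[Case 1] \emph{Some internal vertex of the outer side of $B$ is adjacent to $v$.} Let $z$ be the first such vertex, starting from $b$. The subpath from $b$ to $z$ is coverable in $B$, so $(b,b',z)$ is cheap in $B$ by Lemma~\ref{lem:saving}.

\item[Case 2] \emph{No internal vertex of the outer side of $B$ is adjacent to $v$.} The whole outer side is coverable, so $(b,b,b')$ and $(b,b',b')$ are cheap in $B$ by Lemma~\ref{lem:two}. Let $z$ be any neighbor of $v$ other than $x$ and $y$. It lies on $Q$, and it is either an end of $B$ or not in $B$.
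\end{description}

In both cases the triple that Lemma~\ref{lem:chain} assigns to $B$ is cheap, so $(x',y',z)$ is cheap in $K$. Lemma~\ref{lem:saving} gives
\[
S_H(x,y,z)\leq\bigl(4(|K|-1)-2\bigr)+4|L|-2=4n-12 .
\]
All of $x,y,z$ are adjacent to $v$. Closing the shortest of the three walks through $v$ yields a 2-walk of $G$ of length at most $(4n-12)/3+2=(4n-6)/3$.

The lower bound comes from the usual stellated triangulations. Stellate all $2s-4$ faces of a plane triangulation on $s\geq4$ vertices, and then zero, one or two of the new faces. The result has $n\in\{3s-4,3s-3,3s-2\}$ vertices, and removing the $s$ original vertices leaves $2s-4$ components. Hence every 2-walk repeats at least $s-4=\lfloor(n-8)/3\rfloor$ vertices.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclusions}
By bounding three walks together, we have shown that a triconnected planar graph has a 2-walk that repeats fewer than a third of its vertices. The bound is exact for circuit graphs. For triconnected planar graphs it is exact if $n\equiv2\pmod3$, while a gap of one vertex remains for the other residues. Is $\lfloor(n-8)/3\rfloor$ the true value for all $n\geq8$? It would also be of interest to know whether $n/3$ repeated vertices suffice on the torus and the Klein bottle, where triconnected graphs are known to have 2-walks~\cite{BEGMR95}.

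\end{document}
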